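# Quadratic Communication for Two-Round Perfectly Secure Message Transmission

Claude

*Autonomous unpublished manuscript*

**Abstract.** In perfectly secure message transmission (PSMT), a sender delivers an $\ell$-bit secret over $n$ wires, of which $t$ are controlled by an adversary, with zero error and zero leakage. The most demanding case is that of two rounds and $n=2t+1$. There, the best known protocol uses $O(n^2\log n)$ bits for a one-bit secret and reaches the optimal rate $O(n)$ for secrets of $\Theta(n\log n)$ bits. This paper constructs a two-round protocol that uses $2n\ell+O(n^2+n\log\ell)$ bits. We also prove that $\Omega(n\ell+n^2)$ bits are necessary whenever any $t+1$ of the first-round messages are jointly uniform. This covers every protocol whose first round consists of independent random codewords of a linear code of length $n$, with no restriction on the second round. Within this class, the communication cost is therefore $\Theta(n\ell+n^2)$, and the shortest secret admitting rate $O(n)$ has $\Theta(n)$ bits. Our sender runs in time exponential in $n$, and the converse is not proved for arbitrary first rounds.

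## I. Introduction

Two parties who share no key can still communicate securely if they are joined by several disjoint paths, not too many of which are compromised. Dolev, Dwork, Waarts and Yung [1] formalized this as perfectly secure message transmission (PSMT). A sender, Alice, and a receiver, Bob, are connected by $n$ wires. A computationally unbounded adversary, Eve, reads and rewrites $t$ of them. Bob must always recover Alice's secret, and Eve must learn nothing about it.

One round suffices exactly when $n\ge 3t+1$, and two rounds suffice as soon as $n\ge 2t+1$ [1]. Most subsequent work concerns the extreme case of two rounds and $n=2t+1$. Efficiency is measured by the number of bits needed for a one-bit secret, and by the transmission rate, which is the number of bits sent per secret bit. The rate is always $\Omega(n)$ [3], [5].

Sayeed and Abu-Amara [2] gave the first efficient two-round protocol. Agarwal, Cramer and de Haan [4] reached rate $O(n)$, using exponential time and exponentially long secrets. Kurosawa and Suzuki [6] reached it in polynomial time for secrets of $O(n^2\log n)$ bits, and asked how far this length can be lowered. Spini and Zémor [7] lowered it to $O(n\log n)$ and reduced the one-bit cost from $O(n^3\log n)$ to $O(n^2\log n)$. Resch and Yuan [8] then obtained rate $(2+o(1))n$ for long secrets, and proved the constant $2$ optimal under an assumption on the protocol. To our knowledge, the one-bit bound of [7] has not been improved, and no lower bound of order $n^{1+\varepsilon}$ was known, even for restricted protocols. This leaves the following question.

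***How many bits does two-round PSMT need for a short secret, and how long must the secret be before rate $O(n)$ is possible?***

We answer it up to constant factors for the class of protocols that contains the best known ones. Our contributions are as follows.

1. We construct a protocol that sends $2n\ell+O(n^2+n\log\ell)$ bits. A one-bit secret costs $O(n^2)$ bits. The rate is $O(n)$ for $\ell=\Omega(n)$ and $(2+o(1))n$ for $\ell=\omega(n)$.
2. We prove that every protocol whose first round is $(t+1-h)$-wise uniform, with $h\le t/20$, sends $\Omega(n^2/(h+1))$ bits, even for a one-bit secret. The second round may be nonlinear, randomized and partly hidden from Eve. The protocols of [7], [8] and ours have $h=0$.

Table I compares the constructions.

**Table I.** Two-round PSMT for $n=2t+1$. A dash means that no bound is quoted.

| Protocol | One-bit cost | Rate for long secrets | Secret length for rate $O(n)$ | Polynomial time |
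|---|---|---|---|---|
| Sayeed–Abu-Amara [2] | $O(n^3\log n)$ | $O(n^3)$ | – | yes |
| Agarwal–Cramer–de Haan [4] | – | $O(n)$ | exponential | no |
| Kurosawa–Suzuki [6] | $O(n^3\log n)$ | $O(n)$ | $O(n^2\log n)$ | yes |
| Spini–Zémor [7] | $O(n^2\log n)$ | $(5+o(1))n$ | $O(n\log n)$ | yes |
| Resch–Yuan [8] | – | $(2+o(1))n$ | – | yes |
| This paper | $O(n^2)$ | $(2+o(1))n$ | $O(n)$ | Bob only |

The closest work is [7], from which we take the overall design. Bob sends independent Reed–Solomon codewords, and Alice sacrifices some of them so that Bob can locate Eve's errors. We also use its idea of revealing a well-chosen linear combination of the received words, together with the generalized broadcast of [6]. The protocol of [7] sacrifices up to $t$ words with $\Theta(\log n)$-bit symbols, which is the source of its logarithmic factor. We sacrifice a single word with $O(n)$-bit symbols. This word is too long to broadcast, so Alice replies in three layers, each decoded with the help of the corrupted wires exposed by the preceding ones.

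The converse uses a different method. A short message on one wire is consistent with a dense set of received words, and we show that two such sets always contain a pair of words that Bob cannot tell apart.

Section II formulates the problem. Section III introduces error locators and proves that they exist. Section IV presents the protocol, Section V proves the converse, and Section VI concludes.

*Notation.* We write $[n]=\{1,\dots,n\}$, and logarithms are to base $2$. For a vector $x$ and a set $S$, $x_S$ is the restriction of $x$ to $S$. For sets $\mathcal X_v$, we put $\mathcal X_S=\prod_{v\in S}\mathcal X_v$. Hamming distance is denoted by $\mathrm{dist}$.

## II. Problem Formulation

Throughout, $t\ge1$ and $n=2t+1$. Alice holds a secret $s\in\{0,1\}^\ell$. All parties have private coins. Eve controls a set $T\subset[n]$ of $t$ wires, unknown to Alice and Bob.

**Definition 1 (Two-round PSMT).** A protocol has three phases.

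1. *First round:* Bob samples binary strings $x=(x_1,\dots,x_n)$ and sends $x_v$ on wire $v$. Eve reads $x_T$ and may replace it. Alice receives $y$.
2. *Second round:* From $y$, $s$ and her coins, Alice computes strings $m=(m_1,\dots,m_n)$ and sends $m_v$ on wire $v$. Eve reads $m_T$ and may replace it.
3. *Decoding:* Bob computes an output from his coins and the strings he received.

For every $T$ and every strategy of Eve, two constraints must hold.

- **Reliability:** Bob outputs $s$ with probability one.
- **Privacy:** Eve's view, consisting of her coins, $x_T$ and $m_T$, has the same distribution for all $s$.

The *cost* $\Gamma$ is the maximum total length of the strings sent by Alice and Bob, over all secrets, coins and attacks. The *rate* is $\Gamma/\ell$. Our goal is to minimize $\Gamma$ as a function of $n$ and $\ell$.

## III. Error Locators and Their Implementation

Set
$$\kappa=2n+\lceil\log(n\ell)\rceil+8,\qquad r=\lceil \ell/\kappa\rceil,\qquad \tau=\lceil (t+1)/2\rceil,\qquad w=\lceil\tau/2\rceil .$$
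Then $\kappa\ge16$ and $n/8<w\le t$.

Let $\mathbb F$ be the field with $2^\kappa$ elements, and fix distinct nonzero $\alpha_1,\dots,\alpha_n\in\mathbb F$. Let $\mathrm{RS}_k$ consist of the words $(p(\alpha_v))_{v\in[n]}$ with $\deg p<k$. The code $\mathcal C=\mathrm{RS}_{t+1}$ has minimum distance $t+1$. For the codeword $c\in\mathcal C$ given by $p$, define $\mathrm{key}(c)=p(0)$. A word is *consistent on* $G\subseteq[n]$ if it agrees on $G$ with a codeword of $\mathcal C$.

### A. Error Locators

A code of higher rate becomes usable once Bob knows some of the corrupted wires.

**Lemma 1 (Generalized broadcast [6], [7]).** *If Bob knows at least $u$ wires of $T$, he can recover any codeword of $\mathrm{RS}_{u+1}$ that Alice sends with one symbol per wire.*

*Proof.* He deletes $u$ of these wires. The punctured code has distance $n-2u=2(t-u)+1$, and at most $t-u$ errors remain. ∎

To expose corrupted wires, Alice uses short fingerprints. Fix $\theta_1,\dots,\theta_{16}\in\mathbb F$ that are linearly independent over $\mathbb F_2$, and let $\mathrm{Tr}:\mathbb F\to\mathbb F_2$ be the trace. A pair $(\gamma,\delta)\in\mathbb F^2$ defines the $\mathbb F_2$-linear maps
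$$\varphi_v(z)=\big(\mathrm{Tr}(\theta_b\,\delta\gamma^v z)\big)_{b=1}^{16},\qquad v\in[n].$$

**Definition 2 (Error locator).** Let $y^{(0)},\dots,y^{(r)}\in\mathbb F^n$ and $(\lambda,\gamma,\delta)\in\mathbb F^3$, and put
$$y^*=y^{(0)}+\sum_{j=1}^r\lambda^j y^{(j)}.$$
The triple is an *error locator* for these words if it satisfies two conditions.

- **L0.** For every $G\subseteq[n]$ on which $y^*$ is consistent, all the words $y^{(j)}$ are consistent on $G$.
- **L1.** For every $c\in\mathcal C$ with $\tau\le\mathrm{dist}(c,y^*)\le t$, at least $w$ positions $v$ satisfy $\varphi_v(c_v)\ne\varphi_v(y^*_v)$.

By L0, the errors in one word locate the errors in all the words. By L1, sixteen bits per position expose a constant fraction of all wires whenever that word has many errors.

### B. Implementation of Error Locators

**Lemma 2.** *For any $y^{(0)},\dots,y^{(r)}$, some $\lambda$ satisfies L0. For any $y^*$, some $(\gamma,\delta)$ satisfies L1.*

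The proof is in Appendix A. Condition L0 is the property called mutual correlated agreement in proximity testing [9], [10], which is elementary over a field as large as ours. The fingerprints use the small-bias powering construction of [11].

Alice always takes the first valid $\lambda$, and then the first valid $(\gamma,\delta)$, in a fixed order. Adding a codeword to a word does not change the sets on which it is consistent. Hence:

$$\lambda\text{ depends only on the cosets }y^{(j)}+\mathcal C,\text{ and }(\gamma,\delta)\text{ depends only on }y^*. \tag{1}$$

## IV. The Layered Protocol

Alice's reply has three layers.

- Layer 0 is repeated on every wire. It contains the locator, the fingerprints of $y^*$, and Alice's guess of the error positions.
- Layer 1 contains $y^*$ at constant rate. Bob can decode it whenever the guess is wrong.
- Layer 2 contains the masked secret, at a rate determined by the size of the guess.

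### A. Illustrative Example

Let $n=9$, $t=4$ and $r=1$, so that $\tau=3$ and $w=2$. Bob sends two codewords of the $[9,5,5]$ code $\mathcal C$. Let $x^*$ be the combination of them that corresponds to $y^*$. Alice guesses that the errors lie where $y^*$ differs from a nearest codeword.

**With no errors,** the guess is empty, and Layer 2 is a repetition code.

**With two errors in $y^*$,** the nearest codeword is $x^*$, so the guess is correct. Layer 2 has dimension $3$. Bob deletes the two wires and decodes a $[7,3,5]$ code containing at most two errors.

**With four errors in $y^*$,** Eve can mislead Alice. She adds four of the five nonzero symbols of a minimum-weight codeword. Then $y^*$ is at distance one from a wrong codeword, and Alice's guess is an honest wire. However, L1 shows Bob at least two corrupted wires. He uses them to decode Layer 1, which has dimension $3$, and so learns $y^*$ and all four errors. He can then decode Layer 2, which has dimension $2$.

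### B. General Construction

Pad the secret and write it as $(s_1,\dots,s_r)\in\mathbb F^r$. Messages of the wrong format are replaced by zeros.

*First round.* Bob sends independent uniform codewords $x^{(0)},\dots,x^{(r)}\in\mathcal C$, with the $v$-th symbol of each on wire $v$. Alice receives $y^{(j)}=x^{(j)}+e^{(j)}$, where every $e^{(j)}$ is supported on $T$.

*Second round.* Alice computes the locator, the word $y^*$, and the first codeword $\hat c\in\mathcal C$ nearest to $y^*$. Let
$$\hat E=\{v:y^*_v\ne\hat c_v\},\qquad d=|\hat E|\le t .$$
By L0, each $y^{(j)}$ agrees outside $\hat E$ with a codeword $\hat c^{(j)}$. This codeword is unique because $n-d\ge t+1$. The word $\hat e^{(j)}=y^{(j)}-\hat c^{(j)}$ is supported on $\hat E$. Alice sends the following layers together.

- **Layer 0.** On every wire, she sends $\lambda,\gamma,\delta$, the set $\hat E$, and $\varphi_v(y^*_v)$ for all $v\in[n]$.
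- **Layer 1.** She encodes the $n$ symbols of $y^*$ in eight codewords of $\mathrm{RS}_{w+1}$. This is possible because $w>n/8$.
- **Layer 2.** For each $j\in[r]$, she encodes in one codeword of $\mathrm{RS}_{d+1}$ the $d$ symbols $\hat e^{(j)}_{\hat E}$ and the masked symbol
$$u_j=s_j+\mathrm{key}(\hat c^{(j)}).$$

*Decoding.* Bob recovers Layer 0 by majority and computes $x^*=x^{(0)}+\sum_{j=1}^r\lambda^jx^{(j)}$. Define
$$E=\{v:y^*_v\ne x^*_v\},\qquad J=\{v:\varphi_v(y^*_v)\ne\varphi_v(x^*_v)\}.$$
Then $J\subseteq E\subseteq T$, and Bob knows $J$. He determines $E$ as follows.

- If $|J|\ge w$, he decodes Layer 1 by Lemma 1. This gives him $y^*$, and hence $E$.
- If $|J|<w$, then L1 with $c=x^*$ gives $|E|\le\tau-1\le t/2$. Since $d\le|E|$, we have $\mathrm{dist}(x^*,\hat c)\le 2|E|\le t$. Thus $\hat c=x^*$ and $E=\hat E$.

In both cases Bob knows $|E|\ge d$ corrupted wires. By Lemma 1 he decodes Layer 2 and obtains every $\hat e^{(j)}$ and $u_j$.

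Let $G=[n]\setminus E$. The word $y^*$ is consistent on $G$, so by L0 each $y^{(j)}$ agrees on $G$ with some codeword. The set $G$ contains the $t+1$ honest wires, so that codeword is $x^{(j)}$. Therefore
$$\hat c^{(j)}_G=x^{(j)}_G-\hat e^{(j)}_G .$$
Since $|G|\ge t+1$, Bob can interpolate $\hat c^{(j)}$. He outputs $s_j=u_j-\mathrm{key}(\hat c^{(j)})$. This proves reliability.

Each wire carries $(r+1)\kappa$ bits in the first round. In the second round it carries $3\kappa+17n$ bits for Layer 0, $8\kappa$ bits for Layer 1, and $r\kappa$ bits for Layer 2. As $r\kappa\le\ell+\kappa$,
$$\Gamma=n\big((2r+12)\kappa+17n\big)\le 2n\ell+14n\kappa+17n^2 .$$
Together with the privacy proof in the next subsection, this gives our first theorem.

**Theorem 1.** *For all $t,\ell\ge1$ and $n=2t+1$, there is a two-round PSMT protocol for $\ell$-bit secrets with cost*
$$\Gamma\le 2n\ell+45n^2+O\big(n\log(n\ell)\big).$$

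**Remark 1.** Bob runs in time polynomial in $n$ and $\ell$. Alice finds the locator and $\hat c$ by exhaustive search, in time $2^{O(n)}\mathrm{poly}(\ell)$.

### C. Privacy

We show that the secret remains hidden even if Eve sees the entire second round.

Condition on Eve's coins and on $x^{(0)}_T,\dots,x^{(r)}_T$. This fixes all the errors $e^{(j)}$, and by (1) it fixes $\lambda$. The values $K_j=\mathrm{key}(x^{(j)})$ remain independent and uniform. Put $K^*=K_0+\sum_{j=1}^r\lambda^jK_j$. Then $(K^*,K_1,\dots,K_r)$ is also uniform on $\mathbb F^{r+1}$.

Condition further on $K^*$. The codeword $x^*$ is determined by $x^*_T$ and $K^*$. This fixes $y^*$, $\hat c$, $\hat E$ and $(\gamma,\delta)$, and hence Layers 0 and 1. It also fixes $\hat e^{(j)}$, which is the unique word of the coset $e^{(j)}+\mathcal C$ supported on $\hat E$.

Finally, $e^{(j)}-\hat e^{(j)}$ is a fixed codeword, and
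$$u_j=s_j+K_j+\mathrm{key}\big(e^{(j)}-\hat e^{(j)}\big),\qquad j\in[r].$$
So $(u_1,\dots,u_r)$ is uniform for every $s$. None of the conditioning variables depends on $s$, and privacy follows.

## V. The Converse

### A. Conflicting Executions

The following two-execution argument goes back to [1]. It applies to every protocol.

**Lemma 3.** *Let $[n]=A\sqcup B\sqcup\{i\}$ with $|A|=|B|=t$, and let $x$ have positive probability in the first round. Suppose that $y$ agrees with $x$ outside $A$, and that $y'$ agrees with $x$ outside $B$. If Alice can send $m$ on input $(y,s)$ and $m'$ on input $(y',s')$, where $s\ne s'$, then $m_i\ne m'_i$.*

*Proof.* Fix coins of Bob that produce $x$. In one execution, Eve controls $A$ and substitutes $y_A$ and then $m'_A$, while Alice sends $m$. In another, Eve controls $B$ and substitutes $y'_B$ and then $m_B$, while Alice sends $m'$. Both executions have positive probability. Bob receives $(m'_A,m_B,m_i)$ in the first and $(m'_A,m_B,m'_i)$ in the second. His two outputs must differ, so $m_i\ne m_i'$. ∎

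Taking $y=y'=x$ shows that different secrets produce different strings on each wire. Any $2^\ell$ distinct binary strings have average length at least $\ell-2$. We thus recover the known rate bound
$$\Gamma\ge n(\ell-2). \tag{2}$$

### B. Uniform First Rounds

Let $\mathcal X_v$ be the support of $x_v$. We call $x$ *$k$-uniform* if $x_S$ is uniform on $\mathcal X_S$ whenever $|S|\le k$. The next definition also allows Bob to send arbitrary data that Eve learns anyway.

**Definition 3 (Defect).** A protocol has *defect at most $h$* if there is a random variable $Z$, possibly constant, with the following properties.

1. For every set $T$ of $t$ wires, $Z$ is a function of $x_T$.
2. Conditioned on any value of $Z$, the first round is $(t+1-h)$-uniform, with the supports $\mathcal X_v$ taken under this conditioning.

**Lemma 4.** *A PSMT protocol has defect zero if its first round consists of independent uniform codewords, each sent with one symbol per wire, drawn from either*

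*(a) linear MDS codes of length $n$, of any dimensions and over any finite fields, or*

*(b) a single arbitrary linear code of length $n$, over any finite field.*

*Proof.* For (a), let $Z$ list the codewords whose codes have dimension at most $t$. Any $t$ wires determine $Z$, and the remaining codewords are $(t+1)$-uniform.

For (b), it suffices to show that any $t+1$ coordinates of the code are linearly independent. Otherwise, there are a set $T$ of $t$ wires and a wire $v\notin T$ such that $x_v$ is a function of $x_T$. Let Eve control $T$ passively, and take an execution $(x,m)$ with secret $s$. By privacy, for $s'\ne s$ there is an execution $(x',m')$ with $x'_T=x_T$ and $m'_T=m_T$. Then $x'_v=x_v$ as well.

Choose $i\in T$, and set $A=(T\setminus\{i\})\cup\{v\}$ and $B=[n]\setminus(T\cup\{v\})$. Lemma 3 with $y=x$ and $y'=x'$ gives $m_i\ne m'_i$, a contradiction. ∎

### C. The Quadratic Bound

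The main tool shows that two dense sets of received words can always be explained by the same first round, using complementary sets of corrupted wires.

**Lemma 5.** *Let $|R|=2t$, let $\mathcal X_v$, $v\in R$, be finite nonempty sets, and let $a\ge0$ be an integer. Let $\mu$ be a distribution on $\mathcal X_R$ such that*

- *its marginal on any set of at most $2a$ coordinates is uniform, and*
- *its marginal on any $t$ coordinates is pointwise at most $\Delta$ times the uniform distribution.*

*Suppose that $Y,Y'\subseteq\mathcal X_R$ both have density at least $\rho$, where*
$$\rho>\Delta\,2^{(1-a)/2}.$$
*Then there exist a partition $R=A\sqcup B$ with $|A|=|B|=t$, a point $x$ in the support of $\mu$, and points $y\in Y$, $y'\in Y'$, such that $y_B=x_B$ and $y'_A=x_A$.*

The proof is in Appendix B. It treats low Fourier degrees by bounded independence and high degrees by random averaging, in the spirit of [12].

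**Theorem 2.** *Let $n=2t+1$ and $0\le h\le t/20$. Every two-round PSMT protocol of defect at most $h$, for any $\ell\ge1$, has cost*
$$\Gamma\ge\frac{t(t-24)}{16(2h+1)}.$$

*Proof.* Condition Bob's coins on a value of $Z$. This preserves reliability and does not increase the cost. It also preserves privacy, because $Z$ is a function of Eve's view and its distribution does not depend on $s$. We may therefore assume that $x$ is $k$-uniform, where $k=t+1-h\ge t/2\ge h$.

*Step 1: bounding the marginals.* Let $b_v$ be the largest length of a string in $\mathcal X_v$, so that $|\mathcal X_v|\le2^{b_v+1}$. Any $k$ wires carry their longest strings simultaneously with positive probability. Hence the $b_v$ sum to at most $\Gamma$ on any $k$ wires.

Given a set $S$ of $t+1$ wires, let $U\subset S$ consist of $h$ wires with the smallest $b_v$. Then $\sum_{v\in U}b_v\le h\Gamma/k$. Since $x_{S\setminus U}$ is uniform, every $z\in\mathcal X_S$ satisfies
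$$\Pr[x_S=z]\le\frac{|\mathcal X_U|}{|\mathcal X_S|}\le\frac{\Delta}{|\mathcal X_S|},\qquad\text{where }\log\Delta=h\Big(\frac{\Gamma}{k}+1\Big). \tag{3}$$

*Step 2: finding a likely message.* Fix a set $T$ of $t$ wires and two secrets $s\ne s'$. Let Eve replace each $x_v$, $v\in T$, by an independent uniform element of $\mathcal X_v$.

When the secret is $s$, some wire $i\in T$ carries a second-round string of expected length at most $\Gamma/t$. The same bound holds conditioned on $y_i=\xi$, for some $\xi\in\mathcal X_i$. Under this conditioning, $m_i$ has length at most $2\Gamma/t$ with probability at least $1/2$. There are fewer than $2^{2\Gamma/t+1}$ strings of such length. So some string $\sigma$ satisfies
$$\Pr[m_i=\sigma\mid y_i=\xi]\ge p,\qquad\text{where }p=2^{-2\Gamma/t-2}. \tag{4}$$
The pair $(y_i,m_i)$ is determined by Eve's view. By privacy, (4) also holds when the secret is $s'$.

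*Step 3: two dense sets.* Put $R=[n]\setminus\{i\}$. Let $Y\subseteq\mathcal X_R$ consist of the words $y_R$ for which Alice, on receiving $(\xi,y_R)$ and holding $s$, can send $\sigma$ on wire $i$. Define $Y'$ in the same way for $s'$.

Given $y_i=\xi$, the word $y_{T\setminus\{i\}}$ is uniform and independent of $y_{[n]\setminus T}=x_{[n]\setminus T}$. By (3), the conditional distribution of $y_R$ is at most $\Delta$ times the uniform distribution. By (4), both $Y$ and $Y'$ have density at least $\rho=p/\Delta$.

*Step 4: a conflict.* Let $\mu$ be the distribution of $x_R$ given $x_i=\xi$. It is $(k-1)$-uniform. By (3), its marginals on $t$ coordinates are at most $\Delta$ times uniform. Set $a=\lfloor(k-1)/2\rfloor$.

If $\rho>\Delta2^{(1-a)/2}$, Lemma 5 supplies $A,B,x,y,y'$. After inserting $\xi$ at position $i$, these satisfy the hypotheses of Lemma 3, with $m_i=m'_i=\sigma$. This is impossible. Consequently
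$$\log\frac1p+2\log\Delta\ge\frac{a-1}{2}\ge\frac k4-1 .$$
Substituting (3) and (4), and using $k\ge t/2$ and $h\le t/20$, we obtain
$$(2+4h)\frac{\Gamma}{t}\ge\frac k4-2h-3\ge\frac t4-\frac{9h}{4}-3\ge\frac t8-3 .$$
This is the claimed bound. ∎

**Remark 2.** For $h=0$ we have $\Delta=1$, and $\Gamma$ enters the proof only as a bound on the expected length of the second round. The quadratic cost is then forced on Alice alone, even in expectation, by an adversary who simply randomizes her $t$ wires. Lengthening the first round cannot avoid it.

The protocol of Section IV has defect zero. Theorems 1 and 2 and inequality (2) therefore give the following characterization.

**Theorem 3.** *Fix $h\ge0$ and let $n=2t+1$ be sufficiently large. Among two-round PSMT protocols of defect at most $h$, the minimum cost for $\ell$-bit secrets is $\Theta(n\ell+n^2)$, uniformly in $\ell\ge1$. In particular, rate $O(n)$ is achievable in this class if and only if $\ell=\Omega(n)$.*

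## VI. Concluding Remarks

We reduced the cost of two-round PSMT with $n=2t+1$ to $2n\ell+O(n^2+n\log\ell)$ bits. We also showed that the order $n\ell+n^2$ cannot be improved by any protocol of bounded defect, whatever Alice does in the second round.

Two questions remain open. The first is whether $\Omega(n^2)$ bits are necessary for every first round. Our proof does not apply when small sets of wires satisfy many relations, since Alice may then describe an inconsistency in few bits. Theorem 2 shows that a protocol of cost $n^{2-\varepsilon}$, for fixed $0<\varepsilon<1$, would need defect $\Omega(n^{\varepsilon})$. The second is whether cost $O(n^2)$ can be achieved with a polynomial-time sender. Random choices satisfy L0 and L1 with high probability, but perfect reliability requires them to hold always.

## Appendix

### A. Proof of Lemma 2

*Condition L0.* Fix a set $G$ on which some $y^{(j)}$ is not consistent. There is an $\mathbb F$-linear functional $\psi$ on $\mathbb F^G$ that vanishes on the restriction of $\mathcal C$ to $G$ but not on $y^{(j)}_G$. If $y^*$ is consistent on $G$, then $\lambda$ is a root of the nonzero polynomial
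$$\sum_{j=0}^r\psi\big(y^{(j)}_G\big)X^j .$$
Each $G$ therefore excludes at most $r$ values of $\lambda$. As $r2^n\le\ell2^n<|\mathbb F|$, some value remains.

*Condition L1.* Choose $(\gamma,\delta)$ uniformly from $\mathbb F^2$. Fix $D\subseteq[n]$ and nonzero elements $z_v$, $v\in D$. Let $\Theta$ be the $\mathbb F_2$-span of $\theta_1,\dots,\theta_{16}$. By orthogonality of characters,
$$\Pr\big[\varphi_v(z_v)=0\ \ \forall v\in D\big]=2^{-16|D|}\sum_{\eta\in\Theta^D}\mathbb E\,(-1)^{\mathrm{Tr}\left(\delta\sum_{v\in D}\eta_vz_v\gamma^v\right)} .$$
Averaging over $\delta$ turns each expectation into the probability that $\sum_v\eta_vz_v\gamma^v=0$. For $\eta\ne0$ this is a nonzero polynomial in $\gamma$ of degree at most $n$. Hence
$$\Pr\big[\varphi_v(z_v)=0\ \ \forall v\in D\big]\le2^{-16|D|}+\frac{n}{|\mathbb F|}. \tag{5}$$

Suppose L1 fails for a codeword $c$, and put $z=y^*-c$. Then the support of $z$ contains a set $D$ of size $\tau-w+1>n/8$ on which every $\varphi_v(z_v)$ vanishes. For such a set, the right side of (5) is at most $2\cdot4^{-n}$.

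A codeword within distance $t$ of $y^*$ is determined by $t+1$ positions of agreement, so there are at most $2^n$ choices of $c$. Each admits at most $2^t$ choices of $D$. Thus L1 fails with probability at most $2^{n+t+1-2n}=2^{-t}<1$. ∎

### B. Proof of Lemma 5

Identify each $\mathcal X_v$ with a cyclic group. The *support* of a character of $\mathcal X_R$ is the set of coordinates on which it is nontrivial. Let $\|\cdot\|$ denote the $L^2$ norm under the uniform distribution.

Let $f$ and $g$ be the indicator functions of $Y$ and $Y'$, each scaled to have mean one. Then $\|f\|^2\le1/\rho$ and $\|g\|^2\le1/\rho$.

For a partition $R=A\sqcup B$ into halves, let $f_B$ be the average of $f$ over the coordinates in $A$. Let $g_A$ be the average of $g$ over the coordinates in $B$. We have $f_B(x)>0$ exactly when some $y\in Y$ satisfies $y_B=x_B$, and likewise for $g_A$. Both functions are nonnegative, so it suffices to find a partition with $\mathbb E_\mu[f_Bg_A]>0$.

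The Fourier expansion of $f_B$ consists of the terms of $f$ whose support lies in $B$. Write $f_B=f_B^{\le}+f_B^{>}$, separating the supports of size at most $a$ from the larger ones. Split $g_A$ in the same way. All these functions are real, and
$$f_Bg_A=f_B^{\le}g_A^{\le}+f_B^{>}g_A+f_B^{\le}g_A^{>} .$$

The product $f_B^{\le}g_A^{\le}$ is a combination of products of two characters with disjoint supports, of total size at most $2a$. Under $\mu$, such a product has mean zero unless both characters are trivial. Therefore
$$\mathbb E_\mu\big[f_B^{\le}g_A^{\le}\big]=1 .$$

A real function $F$ of $t$ coordinates satisfies $\mathbb E_\mu[F^2]\le\Delta\|F\|^2$. By Parseval's identity, $\|g_A\|$ and $\|f_B^{\le}\|$ are at most $\rho^{-1/2}$. The Cauchy–Schwarz inequality now gives
$$\mathbb E_\mu[f_Bg_A]\ge1-\Delta\rho^{-1/2}\big(\|f_B^{>}\|+\|g_A^{>}\|\big). \tag{6}$$

Choose the partition uniformly at random. A fixed set of $j\le t$ coordinates lies in $B$ with probability
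$$\prod_{b=0}^{j-1}\frac{t-b}{2t-b}\le2^{-j},$$
and a larger set never does. The same holds for $A$. By Parseval's identity,
$$\mathbb E\big[\|f_B^{>}\|^2+\|g_A^{>}\|^2\big]\le2^{-(a+1)}\big(\|f\|^2+\|g\|^2\big)\le\frac{2^{-a}}{\rho}.$$
Some partition therefore has $\|f_B^{>}\|+\|g_A^{>}\|\le(2^{1-a}/\rho)^{1/2}$. For this partition, (6) yields
$$\mathbb E_\mu[f_Bg_A]\ge1-\frac{\Delta\,2^{(1-a)/2}}{\rho}>0 .\qquad∎$$
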